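# A short proof of Lawson's Morita theorem for semigroups with local units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson proved that, for two semigroups with local units, four conditions are equivalent: Morita equivalence, equivalence of the Cauchy completions, the existence of a joint enlargement, and the existence of a unitary surjective Morita context. We give a short, elementary and self-contained proof. The Morita context $(S,T,P,Q)$ is written down directly from an equivalence of Cauchy completions. The joint enlargement is then the disjoint union $S\sqcup P\sqcup Q\sqcup T$ with a sandwich product. This removes the hardest step of the original proof, which shows that $S$ and $T$ embed in a quotient by a generated congruence. We also deduce Lawson's second theorem, on consolidations and local isomorphisms.

## 1. The theorem

Semigroups are nonempty, and $E(S)$ is the set of idempotents of $S$. A semigroup $S$ has *local units* if for every $s\in S$ there are $e,f\in E(S)$ with $es=s=sf$. In that case $SS=S$. A semigroup is *regular* if $s\in sSs$ for all $s\in S$.

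**Acts.** Let $X$ be a right $S$-act and $Y$ a left $S$-act. The tensor product $X\otimes_S Y$ is $X\times Y$ modulo the equivalence relation generated by $(xs,y)\sim(x,sy)$. It is functorial and inherits the outer actions of biacts. It is associative up to natural isomorphism, since both bracketings of a triple product are the same quotient of the set of triples.

A left $S$-act $X$ is *unitary* if $SX=X$. If $S$ has local units, every element of a unitary act is fixed by some idempotent. The same applies to right acts. A left act $X$ is *closed* if
$$\mu_X\colon S\otimes_S X\to X,\qquad s\otimes x\mapsto sx,$$
is bijective. Closed acts are unitary. The closed left acts and their $S$-maps form the category $S\text{-}\mathbf{FAct}$. The semigroups $S$ and $T$ are *Morita equivalent* if $S\text{-}\mathbf{FAct}$ and $T\text{-}\mathbf{FAct}$ are equivalent.

**Cauchy completion.** The category $C(S)$ has object set $E(S)$. Its arrows from $e$ to $f$ are the triples $(e,s,f)$ with $s\in eSf$. They compose from left to right by $(e,s,f)(f,t,g)=(e,st,g)$, and $1_e=(e,e,e)$. The opposite convention for the direction of arrows gives the same theorems.

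**Enlargements.** A semigroup $R$ is an *enlargement* of a subsemigroup $S$ if $SRS=S$ and $RSR=R$. A *joint enlargement* of $S$ and $T$ is a semigroup with local units that is an enlargement of a copy of $S$ and of a copy of $T$.

**Contexts.** A *Morita context* for $S$ and $T$ consists of an $(S,T)$-biact $P$, a $(T,S)$-biact $Q$, and biact maps
$$P\otimes_T Q\to S,\quad p\otimes q\mapsto pq,\qquad\qquad Q\otimes_S P\to T,\quad q\otimes p\mapsto qp,$$
called the pairings, such that $(pq)p'=p(qp')$ and $(qp)q'=q(pq')$. Put
$$R_{11}=S,\qquad R_{12}=P,\qquad R_{21}=Q,\qquad R_{22}=T.$$
The axioms say exactly that we have products $R_{ij}\times R_{jk}\to R_{ik}$, including those of $S$ and $T$, which are associative whenever the indices match. Call the context *full* if
$$R_{ij}R_{jk}=R_{ik}\qquad\text{for all } i,j,k\in\{1,2\}.$$
For semigroups with local units, this means that $P$ and $Q$ are unitary on both sides and both pairings are surjective.

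**Theorem A** (Lawson [6, Theorem 1.1]). *For semigroups $S$ and $T$ with local units, the following are equivalent.*

1. *$S$ and $T$ are Morita equivalent.*
2. *$C(S)$ and $C(T)$ are equivalent.*
3. *$S$ and $T$ have a joint enlargement.*
4. *$S$ and $T$ have a full Morita context in which $P$ and $Q$ are closed as left acts.*
5. *$S$ and $T$ have a full Morita context.*

*Moreover, if $S$ and $T$ are regular, then every joint enlargement is regular.*

Condition (4) is Lawson's "unitary Morita context with surjective mappings". Condition (5), known as strong Morita equivalence, is added because the proof passes through it. We prove
$$(1)\Rightarrow(2)\Rightarrow(5)\Rightarrow(4)\Rightarrow(1)\qquad\text{and}\qquad(5)\Leftrightarrow(3).$$

## 2. Previous proofs and what is new

Talwar [10, 11] founded the theory and related Morita equivalence to Morita contexts. Lawson [6] credits him with (1)⇒(2) and (4)⇒(1).

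Funk, Lawson and Steinberg [2] showed that closed acts are equivalent to presheaves on the Cauchy completion. Together with the Morita theory of small categories, this gives a conceptual proof of (1)⇔(2). The equivalence (1)⇔(5) was extended to firm semigroups by Laan, Márki and Reimaa [3], and to all semigroups with $SS=S$ by Laan and Reimaa [4]. These equivalences do not supply the enlargement in (3). Tart [12] extended (2)⇔(3)⇔(5) to ordered semigroups.

The simplest complete earlier proof that I know is Lawson's, with [2] as an alternative for (1)⇔(2). Its linchpin is (2)⇒(3), which occupies results 3.5–3.13 of [6] and runs as follows.

- Join $C(S)$ and $C(T)$ into a bipartite category, using an imported theorem.
- Turn that category into a semigroup by extending two consolidations.
- Factor out the congruence generated by two given congruences.
- Show that $S$ and $T$ embed in the quotient, by an eight-case analysis of elementary transitions.

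**The contribution of this paper is a simpler proof.** It has three new features.

**(a)** The construction just described is replaced by two explicit formulas: one for the pairings of a context (§4) and one for the product of the enlargement (§5). The enlargement contains $S$ and $T$ as subsets from the start, so there is no embedding problem.

**(b)** The implication (1)⇒(2) uses one categorical property of the acts $Se$, checked directly (§3). It needs no tensor–hom adjunction, coreflection, theory of projectives or presheaves.

**(c)** One short lemma proves both that $P$ and $Q$ are closed and that the pairings are bijective (§6). It replaces the separate computations in [6, 3.14, 3.15, 3.17].

The proof of Theorem A quotes no result of Morita theory or semigroup theory.

Several ingredients are borrowed. Gluing two copies of an act goes back to Banaschewski [1] and is used in [6, 2.4]. The property used in §3 is familiar from topos theory. The biacts in §4 are ordinary tensor products of functors. The product in §5 is the consolidation device of McAlister and Lawson (see [6]), applied to the two indices of a context instead of a category with one object for each idempotent. It plays the role of the matrix ring of a Morita context, which gives joint enlargements of rings [5]; see [7] for pseudogroups. The last line of the proof of Lemma 4 follows [6, 3.15], and a similar argument appears in [8]. The final tensor argument for (4)⇒(1) is the classical one.

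The comparison above is with the proofs in [6] and [2]. For [3], [4] and [12], I rely on their stated results.

## 3. From acts to Cauchy completions: (1)⇒(2)

From now on, $S$ and $T$ have local units.

**Lemma 1.** *Let $e\in E(S)$, and let $N\subseteq Se$ be a possibly empty subset with $SN\subseteq N$. The act $D$ obtained by gluing two copies of $Se$ along $N$ is closed. In particular, taking $N=Se$, the act $Se$ is closed.*

*Proof.* Let $e_1,e_2\in D$ be the two copies of $e$. The two copies of $a\in Se$ are $ae_1$ and $ae_2$, so $\mu_D$ is surjective. Since $s\otimes ae_i=sa\otimes e_i$, every element of $S\otimes_S D$ has the form $a\otimes e_i$ with $a\in Se$.

Suppose that $ae_i=be_j$ with $a,b\in Se$. Then $a=b$, because the gluing only identifies copies of the same element. Choose $g\in S$ with $ga=a$. Then
$$a\otimes e_i=g\otimes ae_i=g\otimes be_j=b\otimes e_j.$$
So $\mu_D$ is injective. ∎

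A family of morphisms $\alpha_k\colon X_k\to X$ in a category is *jointly epic* if any two morphisms $\beta,\gamma\colon X\to Y$ with $\beta\alpha_k=\gamma\alpha_k$ for all $k$ are equal. Call $X$ *irreducible* if every jointly epic family into $X$ has a member $\alpha_k$ with a section, that is, a morphism $\sigma$ with $\alpha_k\sigma=1_X$. Equivalences of categories preserve and reflect this property.

**Lemma 2.** *An object of $S\text{-}\mathbf{FAct}$ is irreducible if and only if it is isomorphic to $Se$ for some $e\in E(S)$.*

*Proof.* Let $\alpha_k\colon X_k\to Se$ be jointly epic. Let $N$ be the union of the images, and form the closed act $D$ of Lemma 1. The two inclusions $Se\to D$ agree on $N$, so they are equal. Thus $e\in N$, say $e=\alpha_k(x)$. The map $a\mapsto ax$ is a section of $\alpha_k$, since $\alpha_k(ax)=ae=a$ for $a\in Se$.

Conversely, let $X$ be irreducible. For each $x\in X$ choose $e_x\in E(S)$ with $e_xx=x$. The maps $Se_x\to X$, $a\mapsto ax$, are jointly surjective and hence jointly epic. So one of them, say $\pi\colon Se\to X$, has a section $\sigma$.

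The endomorphism $\varepsilon=\sigma\pi$ of $Se$ is idempotent, and its image is isomorphic to $X$. Put $f=\varepsilon(e)$. Then $\varepsilon(a)=\varepsilon(ae)=af$ for all $a\in Se$. Hence $ef=\varepsilon(e)=f$ and $f^2=\varepsilon(f)=f$. Therefore $X\cong Sef=Sf$. ∎

The $S$-maps $\alpha\colon Se\to Sf$ correspond bijectively to the elements of $eSf$: the map $\alpha$ is right multiplication by $\alpha(e)$. Right multiplication by $a$ followed by right multiplication by $b$ is right multiplication by $ab$. By Lemma 2, therefore, $C(S)$ is equivalent to the full subcategory of irreducible objects of $S\text{-}\mathbf{FAct}$. The same holds for $T$. This proves (1)⇒(2).

## 4. From Cauchy completions to a context: (2)⇒(5)

Let $F\colon C(S)\to C(T)$ be an equivalence. Write $E(S)=\{e_i:i\in I\}$ and $f_i=F(e_i)$. Since $F$ is full and faithful, it gives mutually inverse bijections
$$\varphi_{ij}\colon e_iSe_j\to f_iTf_j,\qquad \psi_{ij}\colon f_iTf_j\to e_iSe_j$$
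satisfying
$$\varphi_{ij}(a)\varphi_{jk}(a')=\varphi_{ik}(aa'),\qquad \psi_{ij}(b)\psi_{jk}(b')=\psi_{ik}(bb'),\qquad \varphi_{ii}(e_i)=f_i. \tag{4.1}$$
Every $f\in E(T)$ is isomorphic to some $f_i$, so it lies in $Tf_iT$. Local units now give
$$S=\bigcup_i Se_iS,\qquad T=\bigcup_i Tf_iT. \tag{4.2}$$
These data are symmetric in $S$ and $T$, so each verification below need only be made once.

**The biacts.** Let $P$ be the set of triples $(s,i,t)$ with $i\in I$, $s\in Se_i$ and $t\in f_iT$, modulo the equivalence relation generated by
$$(sa,j,t)\sim(s,i,\varphi_{ij}(a)t)\qquad(s\in Se_i,\ a\in e_iSe_j,\ t\in f_jT).$$
Symmetrically, let $Q$ be the set of triples $(t,i,s)$ with $t\in Tf_i$ and $s\in e_iS$, modulo the equivalence relation generated by
$$(tb,j,s)\sim(t,i,\psi_{ij}(b)s)\qquad(t\in Tf_i,\ b\in f_iTf_j,\ s\in e_jS).$$
Square brackets denote equivalence classes. Multiplying the first entry on the left, or the last entry on the right, respects these relations. So $P$ is an $(S,T)$-biact and $Q$ is a $(T,S)$-biact. Both are unitary on both sides, because $S$ and $T$ have local units.

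**The pairings.** Define $P\times Q\to S$ and $Q\times P\to T$ by
$$[s,i,t]\,[t',j,s']=s\,\psi_{ij}(tt')\,s',\qquad [t,i,s]\,[s',j,t']=t\,\varphi_{ij}(ss')\,t'. \tag{4.3}$$
By (4.1), the first formula respects the generating relation in each argument:
$$\begin{aligned}
(sa,j,t)(t',k,s')&=sa\,\psi_{jk}(tt')s'=s\,\psi_{ik}(\varphi_{ij}(a)tt')s'=(s,i,\varphi_{ij}(a)t)(t',k,s'),\\
(s,i,t)(t'b,k,s')&=s\,\psi_{ik}(tt'b)s'=s\,\psi_{ij}(tt')\psi_{jk}(b)s'=(s,i,t)(t',j,\psi_{jk}(b)s').
\end{aligned}$$
It is therefore well defined. The identities $(sp)q=s(pq)$, $(pt)q=p(tq)$ and $(pq)s=p(qs)$ can be read off from (4.3). So we have a biact map $P\otimes_TQ\to S$. It is surjective by (4.2), because
$$se_is'=[se_i,i,f_i]\,[f_i,i,e_is'].$$

Finally, let $p=[s,i,t]$, $q=[t',j,s']$ and $p'=[s'',k,t'']$. Put $a=\psi_{ij}(tt')\,s's''\in e_iSe_k$. Then $\varphi_{ik}(a)=tt'\varphi_{jk}(s's'')$ by (4.1), so
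$$(pq)p'=[sa,k,t'']=[s,i,tt'\varphi_{jk}(s's'')t'']=p(qp').$$
Exchanging $S$ and $T$ gives the remaining axioms and the surjectivity of the second pairing. We have constructed a full Morita context. ∎

## 5. Contexts and enlargements: (5)⇔(3)

**(5)⇒(3).** Given a full context, form the disjoint union
$$R=S\sqcup P\sqcup Q\sqcup T=\bigsqcup_{i,j\in\{1,2\}}R_{ij}.$$
The sets $P$ and $Q$ are nonempty because $PQ=S$. Choose any $w_{12}\in P$ and $w_{21}\in Q$, and let $w_{11}$ and $w_{22}$ stand for the empty word. Define
$$x\circ y=x\,w_{jk}\,y\in R_{il}\qquad(x\in R_{ij},\ y\in R_{kl}). \tag{5.1}$$
For $z\in R_{mn}$, both $(x\circ y)\circ z$ and $x\circ(y\circ z)$ equal $x\,w_{jk}\,y\,w_{lm}\,z$. So $R$ is a semigroup.

When $j=k$, the product (5.1) is the product of the context. In particular, $S$ and $T$ are subsemigroups of $R$. Each $R_{ij}$ is a unitary left $R_{ii}$-act and a unitary right $R_{jj}$-act, so $R$ has local units.

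By (5.1), we have $S\circ R\circ S\subseteq R_{11}=S$, and equality holds because $S=SSS$. By fullness, $R_{ij}=R_{i1}SR_{1j}$ for all $i,j$, so $R=R\circ S\circ R$. Thus $R$ is an enlargement of $S$ and, by symmetry, of $T$. ∎

**(3)⇒(5).** Regard $S$ and $T$ as subsemigroups of a joint enlargement $R$. As in [6], put $P=SRT$ and $Q=TRS$, and take all products in $R$. Then $SP=P=PT$ and $TQ=Q=QS$. Also
$$PQ=S(RTR)S=SRS=S,$$
and likewise $QP=T$. Associativity is inherited from $R$, so this is a full context. ∎

The regularity assertion of Theorem A follows from the next lemma.

**Lemma 3.** *If $R$ has local units and is an enlargement of a regular semigroup $S$, then $R$ is regular.*

*Proof.* Let $r\in R$. We have $R=RSR=(RS)(SR)$. Factoring a left unit and a right unit of $r$ in this way gives
$$uvr=r=ru'v'\qquad\text{with } u,u'\in RS,\ \ v,v'\in SR.$$
The element $s=vru'$ lies in $SRS=S$, so $s=ss's$ for some $s'\in S$. Then
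$$r(u's'v)r=(uvr)u's'v(ru'v')=uss'sv'=usv'=r.\qquad∎$$

## 6. From contexts to acts: (5)⇒(4)⇒(1)

**Lemma 4.** *In a full context, all eight multiplication maps*
$$R_{ij}\otimes_{R_{jj}}R_{jk}\to R_{ik},\qquad x\otimes y\mapsto xy,$$
*are isomorphisms of biacts.*

*Proof.* They are biact maps by associativity, and they are surjective by fullness. Suppose that $xy=x'y'$, and put $z=x\otimes y$ and $z'=x'\otimes y'$. Choose $e\in R_{ii}$ with $ex=x$, and $f\in R_{kk}$ with $y'f=y'$. Thus $ez=z$ and $z'f=z'$.

By fullness, $e=uv$ and $f=u'v'$ for some $u\in R_{ij}$, $v\in R_{ji}$, $u'\in R_{kj}$ and $v'\in R_{jk}$. The elements $vx$, $vx'$, $yu'$ and $y'u'$ lie in $R_{jj}$, so they can be moved across the tensor sign. This gives
$$ez=u\otimes vxy=u\otimes vx'y'=ez',\qquad zf=xyu'\otimes v'=x'y'u'\otimes v'=z'f.$$
Hence $z=ez'$ and $z'=zf$. Therefore $z=ezf=zf=z'$. ∎

**(5)⇒(4).** By Lemma 4, the multiplication maps $S\otimes_SP\to P$ and $T\otimes_TQ\to Q$ are bijective. So $P$ and $Q$ are closed. ∎

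**(4)⇒(1).** For a left $S$-act $X$, the map $\mu_{Q\otimes_S X}$ is the composite of the bijections
$$T\otimes_T(Q\otimes_SX)\cong(T\otimes_TQ)\otimes_SX\xrightarrow{\ \mu_Q\otimes1\ }Q\otimes_SX.$$
So $Q\otimes_S-$ is a functor from $S\text{-}\mathbf{FAct}$ to $T\text{-}\mathbf{FAct}$. Likewise $P\otimes_T-$ is a functor in the other direction. For closed $X$, Lemma 4 gives isomorphisms, natural in $X$,
$$P\otimes_T(Q\otimes_SX)\cong(P\otimes_TQ)\otimes_SX\cong S\otimes_SX\cong X.$$
By symmetry, the other composite is also naturally isomorphic to the identity. ∎

This completes the proof of Theorem A.

**Remark.** The proof of (5)⇔(3) uses only $SS=S$ and $TT=T$, except when checking that $R$ has local units. So two semigroups with $SS=S$ and $TT=T$ have a full Morita context if and only if some semigroup is an enlargement of a copy of each.

## 7. Lawson's second theorem

The companion theorem of [6] follows directly from condition (2), without using enlargements.

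Write $C=C(S)$, and let $C(e,f)$ be the set of arrows $(e,s,f)$. A *consolidation* $q$ is a choice of arrows $q_{ef}\in C(e,f)$ for all $e,f\in E(S)$, with $q_{ee}=1_e$. It makes the set of all arrows into a semigroup $C^q$ with local units, where
$$x\circ y=x\,q_{fg}\,y\qquad(x\in C(e,f),\ y\in C(g,h)).$$

A homomorphism $\theta\colon U\to T$ of semigroups with local units is a *local isomorphism* if it satisfies three conditions.

- **(LI1)** It maps $uUv$ bijectively onto $\theta(u)T\theta(v)$ for all $u,v\in E(U)$.
- **(LI2)** Every idempotent in $\theta(U)$ is the image of an idempotent.
- **(LI3)** Every idempotent of $T$ is $\mathcal D$-related to an idempotent in $\theta(U)$.

We use the standard description of Green's relation $\mathcal D$ on idempotents [9, §2.3]: idempotents $g,h\in T$ are $\mathcal D$-related exactly when they are isomorphic in $C(T)$. This holds whenever $g=xy$ and $h=yx$ for some $x,y\in T$, since $(g,gxh,h)$ and $(h,hyg,g)$ are then mutually inverse.

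**Theorem B** (Lawson [6, Theorem 1.2]). *Semigroups $S$ and $T$ with local units are Morita equivalent if and only if there are a consolidation $q$ on $C(S)$ and a local isomorphism $\theta\colon C(S)^q\to T$.*

*Proof.* By Theorem A, we may replace Morita equivalence by condition (2).

Let $F\colon C\to C(T)$ be an equivalence, and let $\theta(x)$ be the middle entry of $F(x)$. Then $\theta$ preserves composites and maps $C(e,f)$ bijectively onto $\theta(1_e)T\theta(1_f)$. Define $q_{ef}\in C(e,f)$ by
$$\theta(q_{ef})=\theta(1_e)\theta(1_f).$$
Then $q_{ee}=1_e$. For $x\in C(e,f)$ and $y\in C(g,h)$ we have
$$\theta(x\circ y)=\theta(x)\theta(1_f)\theta(1_g)\theta(y)=\theta(x)\theta(y),$$
so $\theta\colon C^q\to T$ is a homomorphism.

For (LI1), let $u\in C(e,f)$ and $v\in C(g,h)$ be idempotents of $C^q$. The set $u\circ C^q\circ v$ lies in $C(e,h)$, on which $\theta$ is injective. Any $t\in\theta(u)T\theta(v)$ lies in $\theta(1_e)T\theta(1_h)$. So $t=\theta(x)$ for some $x$, and then $t=\theta(u\circ x\circ v)$.

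For (LI2), suppose that $x\in C(e,f)$ and $\theta(x)$ is idempotent. Then $x$ and $x\circ x$ both lie in $C(e,f)$ and have the same image, so they are equal. Condition (LI3) holds because $F$ is essentially surjective.

Conversely, let $\theta\colon C^q\to T$ be a local isomorphism. Since $1_e\circ C^q\circ1_f=C(e,f)$, condition (LI1) shows that
$$e\mapsto\theta(1_e),\qquad x\mapsto(\theta(1_e),\theta(x),\theta(1_f))\quad(x\in C(e,f))$$
is a full and faithful functor $C\to C(T)$.

By (LI2) and (LI3), each object of $C(T)$ is isomorphic to $\theta(u)$ for some idempotent $u=(e,s,f)$ of $C^q$. Write $q_{fe}=(f,c,e)$. Then $scs=s$, so $g=sc$ is idempotent. The arrows $x=(e,g,g)$ and $y=(g,s,f)$ satisfy $x\circ y=u$ and $y\circ x=1_g$. Hence $\theta(u)\cong\theta(1_g)$ in $C(T)$. The functor is therefore essentially surjective, and so it is an equivalence. ∎

## References

[1] B. Banaschewski, *Functors into categories of M-sets*, Abh. Math. Sem. Univ. Hamburg 38 (1972), 49–64.

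[2] J. Funk, M. V. Lawson and B. Steinberg, *Characterizations of Morita equivalent inverse semigroups*, J. Pure Appl. Algebra 215 (2011), 2262–2279; arXiv:0906.0855.

[3] V. Laan, L. Márki and Ü. Reimaa, *Morita equivalence of semigroups revisited: firm semigroups*, J. Algebra 505 (2018), 247–270.

[4] V. Laan and Ü. Reimaa, *Morita equivalence of factorizable semigroups*, Internat. J. Algebra Comput. 29 (2019), 723–741.

[5] V. Laan and K. Väljako, *Enlargements of rings*, Comm. Algebra 49 (2021), 1764–1772.

[6] M. V. Lawson, *Morita equivalence of semigroups with local units*, J. Pure Appl. Algebra 215 (2011), 455–470; arXiv:0904.3848. Result numbers refer to the arXiv version.

[7] M. V. Lawson and P. Resende, *Morita equivalence of pseudogroups*, arXiv:2011.14335.

[8] A. Lepik, *On connections between Morita semigroups and strong Morita equivalence*, arXiv:2105.00176.

[9] J. M. Howie, *Fundamentals of Semigroup Theory*, Clarendon Press, Oxford, 1995.

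[10] S. Talwar, *Morita equivalence for semigroups*, J. Austral. Math. Soc. Ser. A 59 (1995), 81–111.

[11] S. Talwar, *Strong Morita equivalence and a generalisation of the Rees theorem*, J. Algebra 181 (1996), 371–394.

[12] L. Tart, *Strong Morita equivalence for ordered semigroups with local units*, Period. Math. Hungar. 65 (2012); doi:10.1007/s10998-012-7140-x.
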